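\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\SU}{S\Upsilon}
\newcommand{\ku}{\kappa_{\Upsilon}}
\newcommand{\numax}{\nu_{\max}}
\newcommand{\toD}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title[Fluctuations of self-intersection counts]{Fluctuations of
self-intersection counts for geodesics on negatively curved surfaces:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma_L$ be drawn uniformly from the closed geodesics of length
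at most $L$ on a compact, negatively curved surface. Lalley proved that
its self-intersection count has a limit law on the scale $L$ if the
curvature is constant, and a Gaussian limit law on the scale $L^{3/2}$
if it is not. He also proved companion theorems for geodesics with a
Liouville-distributed initial vector. We give short proofs of these
results, without symbolic dynamics. They rest on one moment estimate,
in which the intersection kernel at times $s,t$ is resolved to a
precision exponentially small in $|s-t|$. The estimate passes to closed
geodesics by cutting them into thirds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Self-intersections of random geodesics}

Let $\Upsilon$ be a closed, connected surface with a smooth metric of
negative curvature, and draw a vector $u$ from the normalized Liouville
measure $\nu_L$ on the unit tangent bundle $\SU$. Follow the geodesic
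determined by $u$, and let $N(T)$ be the number of pairs of times
$0\le s<t\le T$ at which it crosses itself transversally. To first
order $N(T)$ equals $\ku T^2$, where
\[
  \ku=\frac{1}{\pi|\Upsilon|}
\]
and $|\Upsilon|$ is the area. The fluctuations about this value were
determined by Lalley \cite{L14}, to whom the three theorems below are
due.

\begin{theorem}\label{thm:random}
There is a probability distribution $\Psi$ on $\mathbb R$ such that, as
$T\to\infty$,
\[
  \frac{N(T)-\ku T^2}{T}\toD\Psi .
\]
\end{theorem}

The scale changes when crossings are weighted by their position. For a
smooth function $\varphi\ge0$ on $\Upsilon$, let $N_\varphi(T)$ be the
sum of the values of $\varphi$ at the crossings counted by $N(T)$. Write
$\|\varphi\|_1$ for the average of $\varphi$ with respect to area, and
$\Phi$ for the standard Gaussian distribution.

\begin{theorem}\label{thm:local}
There is $\varepsilon>0$, depending only on $\Upsilon$, such that if
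$\varphi\not\equiv0$ and $\supp\varphi$ has diameter less than
$\varepsilon$, then for some $\sigma>0$,
\[
  \frac{N_\varphi(T)-\ku\|\varphi\|_1T^2}{\sigma T^{3/2}}\toD\Phi .
\]
\end{theorem}

\subsection{Self-intersections of closed geodesics}

Let $h$ be the topological entropy of the geodesic flow. By Margulis'
theorem \cite{Ma}, the number of closed geodesics of length at most $L$
satisfies
\begin{equation}\label{eq:margulis}
  \pi(L)\sim e^{hL}/(hL).
\end{equation}
We take closed geodesics to be prime and oriented. Neither convention
affects the next theorem, since the non-prime ones form an
exponentially small fraction. Let $\gamma_L$ be chosen uniformly from
these $\pi(L)$ geodesics, and let $N(\gamma_L)$ be its number of
self-intersections, again counted as pairs of times. A law of large
numbers for $N(\gamma_L)$ was proved in \cite{L96}. The main theorem
describes the next order.

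\begin{theorem}\label{thm:closed}
\textup{(A)} If the curvature is constant, then as $L\to\infty$,
\[
  \frac{N(\gamma_L)-\ku L^2}{L}\toD Q-2\ku\mathcal E ,
\]
where $Q$ has the law $\Psi$ of Theorem~\ref{thm:random}, and
$\mathcal E$ is independent of $Q$ and exponential with mean $1/h$. In
particular, the limit is nondegenerate.

\textup{(B)} If the curvature is not constant, then for some
$\kappa^*>0$ and $\sigma>0$,
\[
  \frac{N(\gamma_L)-\kappa^*L^2}{\sigma L^{3/2}}\toD\Phi .
\]
\end{theorem}

The description of the limit in (A) is a small addition to the statement
in \cite{L14}. We have also corrected two normalizations in the arXiv
text of that paper, which prints $1/(4\pi|\Upsilon|)$ for $\ku$ (see
Lemma~\ref{lem:crofton}) and omits $\sigma$ from the display in (B). A
variant for two independent closed geodesics, stated there without
proof, is not treated here.

\subsection{The method and earlier work}

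Self-intersection counts are $U$-statistics in the sense of Hoeffding
\cite{Ho}, but their kernel is singular at tangential crossings. In the
preprint \cite{L09}, Lalley used Dolgopyat's work on mixing to prove
versions of Theorems~\ref{thm:random} and~\ref{thm:local} in which
crossings at small angles are discarded, and he identified those
crossings as the obstacle to the full results. In \cite{L14} he overcame
the obstacle by symbolic dynamics. That proof needs a boundary coding
carried to variable curvature by structural stability, a generic choice
of cross-section, bounds on near-tangencies that are uniform in the time
lag, renewal theory, and a coupling of periodic sequences with a Gibbs
state.

We return to continuous time and need none of these. Two observations
replace them.

The first is that nothing has to be known about \emph{very} close
returns at \emph{short} time lags. At times $s,t$ we approximate the
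kernel at a resolution $e^{-\beta|s-t|}$, with $\beta$ small. This is
coarse enough for mixing to apply, and fine enough for the discarded
part to be integrable in the lag (Proposition~\ref{prop:key}).

The second is that any two points of a closed geodesic lie in two
adjacent thirds of it. Such an arc stays far from the place where the
geodesic closes up, so it is shadowed with exponentially small error by
geodesics typical for the measure of maximal entropy. Comparing measures
up to a constant factor then transfers the error estimate
(Proposition~\ref{prop:closed}).

The smoothed kernel and the inequalities \eqref{eq:sandwich} come from
\cite{L09}. The use of the Hoeffding projection, the counting of
quadruples of times by their gaps, and the appeal to Otal's theorem
follow \cite{L14}. Approximating at a precision tied to time separation
is a familiar device for functionals of mixing sequences; see
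\cite{BBD}. The results we quote are listed in Sections~\ref{sec:gibbs}
and~\ref{sec:cohomology}. Two of them are not used in \cite{L14}:
exponential decay of pair correlations, and the Cantrell--Sharp form of
the central limit theorem for closed orbits. Both concern only H\"older
functions of a single tangent vector.

\bigskip\noindent\textbf{Standing notation.}
We write $p:\SU\to\Upsilon$ for the projection, $u_t$ for the image of
$u$ under the geodesic flow, and $d$ for the Sasaki distance. On
products of $\SU$, distances are added. The norm $\|\cdot\|$ is the
supremum norm plus the Lipschitz constant. The letters $C,c$ denote
positive constants that depend only on $\Upsilon$ and on the kernel $H$
defined below, and that may change from line to line.

\section{Intersection kernel}\label{sec:kernel}

Fix $\delta>0$ with $10\delta$ less than the injectivity radius. Two
geodesic segments of length $2\delta$ then cross transversally at most
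once. Fix a smooth probability density $q$ with compact support in
$(-\delta,\delta)$, and a smooth weight $\varphi\ge0$ on $\Upsilon$.
Except in the proof of Theorem~\ref{thm:local}, only $\varphi\equiv1$ is
needed.

\begin{definition}
If there are $a,b\in(-\delta,\delta)$ with $p(u_a)=p(v_b)$ and
$u_a\ne\pm v_b$, set
\[
  H(u,v)=q(a)\,q(b)\,\varphi(p(u_a)).
\]
Otherwise set $H(u,v)=0$. For any bounded kernel $K$ on
$\SU\times\SU$, put
\[
  U_T(K)(u)=\int_0^T\!\!\int_0^TK(u_s,u_t)\,ds\,dt .
\]
\end{definition}

The kernel $H$ is bounded, symmetric and nonnegative. A crossing at the
ordered pair of times $(s',t')$ contributes
$q(s'-s)q(t'-t)\varphi(p(u_{s'}))$ to $H(u_s,u_t)$. Integrating in $s$
and $t$ gives
\begin{equation}\label{eq:sandwich}
  U_{T-2\delta}(H)(u_\delta)\le 2N_\varphi(T)\le
  U_{T+2\delta}(H)(u_{-\delta}).
\end{equation}
Likewise, if $\varphi\equiv1$ and $w$ is tangent to a closed geodesic
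$\gamma$ of length $\ell$, then
\begin{equation}\label{eq:closedcount}
  2N(\gamma)=U_\ell(H)(w).
\end{equation}

\begin{lemma}[Crofton's formula]\label{lem:crofton}
For every $u\in\SU$,
\[
  \int H(u,v)\,d\nu_L(v)=2\ku\int q(a)\,\varphi(p(u_a))\,da .
\]
\end{lemma}

\begin{proof}
Parametrize the vectors $v$ whose segment crosses that of $u$ by $a$,
$b$, and the angle $\theta$ from $u_a$ to $v_b$. In these coordinates
\[
  d\nu_L=\frac{|\sin\theta|\,da\,db\,d\theta}{2\pi|\Upsilon|}.
\]
At $b=0$ this is the formula for the area of a parallelogram, and it
extends to all $b$ because the flow preserves $\nu_L$. Now use
$\int_0^{2\pi}|\sin\theta|\,d\theta=4$.
\end{proof}

The singularities of $H$ lie in the closed symmetric set
\[
  Z=\{(u,\pm u_t):u\in\SU,\ |t|\le2\delta\}.
\]
Note that $H=0$ on $Z$, since a geodesic segment of length $6\delta$ is
embedded.

\begin{lemma}\label{lem:gradient}
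Off $Z$, the kernel $H$ is smooth and $|\nabla H|\le C/\dist(\cdot,Z)$.
\end{lemma}

\begin{proof}
Suppose first that the segments of $u$ and $v$ cross at an angle
$\theta$ with $\sin\theta\neq 0$. By the implicit function theorem, $a$
and $b$ are smooth near $(u,v)$. Differentiating $p(u_a)=p(v_b)$ shows
that $u_a\,da-v_b\,db$ is a bounded linear function of $(du,dv)$. Hence
$|\nabla a|$, $|\nabla b|$ and $|\nabla H|$ are at most
$C/|\sin\theta|$. Turning $v_b$ through an angle at most
$\frac\pi2|\sin\theta|$ carries it to $\pm u_a$. Flowing back for time
$b$ then gives a vector $v'$ with $(u,v')\in Z$ and
$d(v,v')\le C|\sin\theta|$. This proves the bound at such pairs.

Near any other pair $(u,v)\notin Z$ the kernel vanishes. Otherwise, since
$\supp q$ is compact, the segments of $u$ and $v$ would meet. They would
have to meet tangentially, which would put $(u,v)$ in $Z$.
\end{proof}

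\section{Gibbs states and mixing}\label{sec:gibbs}

\subsection{Known results}

From now on $m$ denotes either $\nu_L$ or the measure of maximal entropy
$\numax$, and $E$ denotes expectation when $u$ has law $m$. Both
measures are Gibbs states of H\"older potentials, have full support, and
are invariant under the flip $u\mapsto-u$. Write $m(f)=\int f\,dm$ and
\[
  S_Tf(u)=\int_0^T\bigl(f(u_t)-m(f)\bigr)\,dt .
\]
Fix a sufficiently small $\varrho>0$, with $10\varrho$ less than the
injectivity radius, and define the Bowen balls
\[
  B_T(u)=\{v:d(u_t,v_t)\le\varrho\text{ for }0\le t\le T\}.
\]
We use the following facts.

\medskip\noindent\textbf{(F1) Product structure}
(\cite[Chapters 3 and 7]{PPS}).
Each point of $\SU$ has a neighborhood with bi-H\"older product
coordinates $(x,y)$ in which $dm=J(x,y)\,dm_1(x)\,dm_2(y)$, with $J$
H\"older and $m_1,m_2$ finite measures. The sets $\{y=\text{const}\}$
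are local strong unstable leaves, and the sets $\{x=\text{const}\}$ are
local weak stable leaves. Thus for $t\ge0$ we have
$d(u_{-t},v_{-t})\le Ce^{-ct}$ if $u,v$ have the same $y$, and
$d(u_t,v_t)\le Cd(u,v)$ if they have the same $x$.

\medskip\noindent\textbf{(F2) Bowen balls}
(\cite{Bow}, \cite[Chapter 3]{PPS}).
For all $u$ and $T\geq 0$,
\[
  ce^{-hT}\le\numax(B_T(u))\le Ce^{-hT}.
\]
There is $c_1>0$ such that for each $v\in B_T(u)$ there is
$\tau\in[-1,1]$ with $d(v_{t+\tau},u_t)\le Ce^{-c_1\min(t,T-t)}$ for
$0\le t\le T$.

\medskip\noindent\textbf{(F3) Decay of correlations}
(Dolgopyat \cite{Do}; see also \cite{TZ}).
For each H\"older exponent $\alpha$ there are $C,c>0$ such that, for
$t\geq0$,
\[
  |E f(u)g(u_t)-m(f)m(g)|\le Ce^{-ct}\|f\|_{C^\alpha}\|g\|_{C^\alpha}.
\]

\medskip\noindent\textbf{(F4) Central limit theorems.}
Let $f$ be H\"older. Under $m$, the ratio $S_Tf/\sqrt T$ converges in
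distribution to a centered Gaussian, of variance $\sigma_m^2(f)$ say
(Ratner \cite{Ra}). This variance is zero if and only if the average of
$f$ on every closed orbit is $m(f)$ (\cite{Ra}, \cite{Li}). Now let
$m=\numax$, fix $\omega>0$, and choose a closed geodesic uniformly among
those with length $\ell\in(T,T+\omega]$. Then $S_\ell f/\sqrt T$,
evaluated on that geodesic, has the same Gaussian limit (Cantrell and
Sharp \cite[Theorem 1.1]{CS}, extending \cite{L87}; the case of zero
variance is trivial). By the Cram\'er--Wold device, both theorems hold
for vector-valued $f$, with the same limiting covariance.

\medskip
Finally, for $0<\varepsilon\le1$ we fix an \emph{$\varepsilon$-partition}
of $\SU$. This is a partition of unity by at most $C\varepsilon^{-3}$
functions $\psi_i\geq 0$ with $\|\psi_i\|\le C/\varepsilon$, whose
supports have diameter at most $\varepsilon$ and overlap at most $C$
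times.

\subsection{Four-point correlations}

We only need to separate the earliest or the latest of four times from
the others. This follows from (F1) and (F3) by a form of Margulis'
thickening argument.

\begin{lemma}\label{lem:mixing}
There is $c_0>0$ with the following property. Let $K$ be a Lipschitz
function on $(\SU)^4$ and let $t_1\le t_2\le t_3\le t_4$. If the
$m$-integral of $K$ in its last variable vanishes identically, then
\[
  |EK(u_{t_1},u_{t_2},u_{t_3},u_{t_4})|\le C\|K\|e^{-c_0(t_4-t_3)} .
\]
If the integral in the first variable vanishes identically, the same
bound holds with $t_2-t_1$ in place of $t_4-t_3$.
\end{lemma}

\begin{proof}
The flip reverses time, so it suffices to prove the first assertion. By
stationarity, assume $t_4=t=-t_3$.

Suppose first that $K=A(v_1,v_2,v_3)f(v_4)$, with $\|A\|,\|f\|\le1$ and
$m(f)=0$. Put $F(u)=A(u_{t_1},u_{t_2},u_{t_3})$. Using a fixed finite
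partition of unity, it is enough to bound $E\,\chi(u)F(u)f(u_t)$ for a
smooth $\chi$ with compact support in a neighborhood as in (F1). Define
\[
  I(y)=\int\chi(u)\,f(u_t)\,J(x,y)\,dm_1(x),\qquad u=(x,y).
\]
Weak stable leaves are not expanded, so $I$ has H\"older norm bounded
independently of $t\ge0$. The same is then true of the function
$\chi(u)I(y)$ on $\SU$, and (F3) gives
\[
  \int I^2\,dm_2=E\,\chi(u)I(y)f(u_t)\le Ce^{-ct}.
\]
Since $t_1,t_2,t_3\le-t$, the function $F$ is within $Ce^{-ct}$ of a
function of $y$ alone that is bounded by $1$. By the Cauchy--Schwarz
inequality,
\[
  |E\,\chi(u)F(u)f(u_t)|\le\int|I|\,dm_2+Ce^{-ct}\le Ce^{-ct}.
\]

For general $K$, take an $\varepsilon$-partition and points
$z_i\in\supp\psi_i$. Because $K$ has mean zero in $v_4$, it is within
$2\varepsilon\|K\|$ of
$\sum_iK(v_1,v_2,v_3,z_i)\bigl(\psi_i(v_4)-m(\psi_i)\bigr)$. The first
case bounds the expectation by
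$C\|K\|(\varepsilon+\varepsilon^{-4}e^{-ct})$. Take
$\varepsilon=e^{-ct/5}$.
\end{proof}

\section{$U$-statistics}\label{sec:u}

\subsection{The Hoeffding decomposition}

For a bounded symmetric kernel $K$, define the \emph{Hoeffding
projection} and the \emph{centered kernel} by
\[
  K_+(u)=\int K(u,v)\,dm(v),\qquad
  K^\circ(u,v)=K(u,v)-K_+(u)-K_+(v)+m(K_+).
\]
Then $K^\circ$ has mean zero in each variable, and
\begin{equation}\label{eq:hoeffding}
  U_T(H)=m(H_+)\,T^2+2T\,S_TH_++U_T(H^\circ).
\end{equation}
The aim of this section is to prove that $U_T(H^\circ)/T$ converges in
distribution.

\subsection{Approximation by kernels of finite rank}

Set $\beta=\min(c_0/2,\,c_1/7)$. For an integer $r\ge0$, let
$\{\psi_i\}$ be the $\varepsilon$-partition with
$\varepsilon=e^{-\beta r}$, and define
\[
  H_r(u,v)=\sum_{i,j}a_{ij}\,\psi_i(u)\psi_j(v),\qquad
  a_{ij}=\inf_{\supp\psi_i\times\supp\psi_j}H,
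\]
\[
  G_r=\min\Bigl(1,\ \frac{\varepsilon}{\dist(\cdot,Z)}\Bigr).
\]
Both kernels are symmetric and have norm at most $Ce^{\beta r}$. We have
$0\le H_r\le H$, so $H_r=H=0$ on $Z$. As $r$ increases, $G_r$ decreases,
and it tends to $0$ off $Z$.

\begin{lemma}\label{lem:approx}
For all $r\geq0$, $u\in\SU$ and $t\in\mathbb R$,
\begin{align}
  H-H_r&\le CG_r, \label{eq:a}\\
  \int G_r(u,v)\,dm(v)&\le Ce^{-cr}, \label{eq:b}\\
  EG_r(u,u_t)&\le Ce^{-c\min(r,|t|)}. \label{eq:c}
\end{align}
Moreover, $H_+$ is H\"older continuous.
\end{lemma}

\begin{proof}
The difference $H-H_r$ at $(u,v)$ is at most the oscillation of $H$ on
the ball of radius $2\varepsilon$ about $(u,v)$. So \eqref{eq:a} follows
from Lemma~\ref{lem:gradient} if $\dist((u,v),Z)\ge4\varepsilon$, and
from the boundedness of $H$ otherwise.

Next, $G_r(u,v)\le\sqrt\varepsilon$ unless $v$ is within
$C\sqrt\varepsilon$ of one of the two orbit arcs
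$\{\pm u_t:|t|\le2\delta\}$. The $\eta$-neighborhood of such an arc has
measure at most $C\eta^c$. For $\nu_L$ this is clear. For $\numax$ it
follows from (F2), because for small $\eta$ the neighborhood is covered
by $C$ Bowen balls $B_T$ with $T=c\log(1/\eta)$. This proves
\eqref{eq:b}.

For \eqref{eq:c} we may assume $t\ge0$, by symmetry. If $t\ge r$, apply
Lemma~\ref{lem:mixing} to $G_r(v_3,v_4)-(G_r)_+(v_3)$. With \eqref{eq:b}
this gives
\[
  EG_r(u,u_t)\le Ce^{-cr}+Ce^{\beta r-c_0t}\le Ce^{-cr}.
\]
If $t<r$, use $G_r\le G_{\lfloor t\rfloor}$ and the case just proved.

Finally, for every $r$ the function $H_+$ is within $Ce^{-cr}$ of
$(H_r)_+$, whose Lipschitz constant is at most $Ce^{\beta r}$. Hence
$H_+$ is H\"older.
\end{proof}

\subsection{The moment estimate}

Let $W_r=(H-H_r)^\circ$. We bound $U_T(W_r)$ by a function that is small
on average and stable under shadowing. The stability, part (c) below, is
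needed only for closed geodesics.

\begin{proposition}\label{prop:key}
There are numbers $\eta_r\to0$ and, for $T\ge r\geq1$, functions
$R_{r,T}\geq 0$ on $\SU$ such that
\begin{enumerate}
\item[(a)] $|U_T(W_r)|\le R_{r,T}$ everywhere;
\item[(b)] $ER_{r,T}\le\eta_rT$;
\item[(c)] $|R_{r,T}(u)-R_{r,T}(v)|\le
  CT^2e^{\beta T}\max_{0\le t\le T}d(u_t,v_t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k(t)=\max(r,\lfloor|t|\rfloor)$, and split
\[
  W_r(u_s,u_t)=Y_{s,t}+(H-H_{k(s-t)})^\circ(u_s,u_t),\qquad
  Y_{s,t}=(H_{k(s-t)}-H_r)^\circ(u_s,u_t).
\]
If $|s-t|\le2\delta$ then $(u_s,u_t)\in Z$, where $H$ and all the $H_k$
vanish. So by \eqref{eq:a} and \eqref{eq:b}, the second term of the
splitting is bounded in absolute value by
\[
  D_{s,t}=C\,G_{k(s-t)}(u_s,u_t)\,\mathbf 1_{\{|s-t|>2\delta\}}
  +Ce^{-ck(s-t)} .
\]
Define
\[
  R_{r,T}=\Bigl|\iint_{[0,T]^2}Y_{s,t}\,ds\,dt\Bigr|
  +\iint_{[0,T]^2}D_{s,t}\,ds\,dt .
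\]
Then (a) is clear. So is (c), since $k(s-t)\le T$ and hence every kernel
that occurs has norm at most $Ce^{\beta T}$. We prove (b) for the two
terms separately.

\medskip\noindent\emph{Step 1: the first moment of $D$.}
By stationarity, the second term has expectation at most
$T\int_{\mathbb R}ED_{0,t}\,dt$. By \eqref{eq:c} we have
$ED_{0,t}\le Ce^{-c|t|}$, uniformly in $r$. Fix $t$ with $|t|>2\delta$.
An orbit never contains both a vector and its negative, so
$(u,u_t)\in Z$ only if $u$ is periodic. There are countably many closed
orbits, and each is $m$-null by \eqref{eq:b}. Hence $ED_{0,t}\to0$ as
$r\to\infty$. This is trivially true for $|t|\le2\delta$ as well. By
dominated convergence, $\int_{\mathbb R} ED_{0,t}\,dt\to0$.

\medskip\noindent\emph{Step 2: the second moment of $Y$.}
For $l\ge j$, \eqref{eq:a} and \eqref{eq:b} give
$|(H_l-H_j)^\circ|\le CG_j+Ce^{-cj}$. Therefore, by \eqref{eq:c},
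\begin{equation}\label{eq:increment}
  E\,|(H_l-H_j)^\circ(u_s,u_t)|\le Ce^{-cj}
  \qquad\text{if } l\ge j\text{ and }|s-t|\ge j .
\end{equation}
Given $s,t,s',t'$, arrange them in increasing order as
$t_1\le t_2\le t_3\le t_4$, and let $j$ be the integer part of
$\max(t_2-t_1,\,t_4-t_3)$. We claim that
\begin{equation}\label{eq:fourpoint}
  |EY_{s,t}Y_{s',t'}|\le Ce^{-c\max(r,j)} .
\end{equation}

The variables $Y$ are uniformly bounded, and $Y_{s,t}=0$ unless
$|s-t|\ge r$. So \eqref{eq:increment} gives $E|Y_{s,t}|\le Ce^{-cr}$,
which proves the claim for $j\le r$.

Let $j>r$. In the definition of $Y_{s,t}$, replace the index $k(s-t)$ by
$\min(k(s-t),j)$. This changes nothing unless $|s-t|\ge j$, and in that
case \eqref{eq:increment} bounds the change in $L^1$ by $Ce^{-cj}$. Do
the same for $Y_{s',t'}$. The product now has the form
$K(u_{t_1},\dots,u_{t_4})$, where $\|K\|\le Ce^{\beta j}$ and $K$ has
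mean zero in each of its four variables. By Lemma~\ref{lem:mixing} its
expectation is at most $Ce^{\beta j-c_0j}\le Ce^{-cj}$ in absolute
value. This proves \eqref{eq:fourpoint}.

The quadruples in $[0,T]^4$ with a given value of $j$ have volume at
most $24\,T^2(j+1)^2$. Consequently
\[
  E\Bigl(\iint_{[0,T]^2}Y_{s,t}\,ds\,dt\Bigr)^2
  \le CT^2\sum_{j\ge0}(j+1)^2e^{-c\max(r,j)},
\]
and the sum tends to $0$ as $r\to\infty$. Together with Step 1, this
proves (b).
\end{proof}

\subsection{Convergence in law}

Let $\Lambda$ be the L\'evy distance between the laws of real random
variables. It metrizes weak convergence and is complete. Hence
\begin{equation}\label{eq:levy}
  \lim_{n\to\infty}\limsup_{T\to\infty}\Lambda(X_T,Q_n)=0
  \ \Longrightarrow\
  X_T\text{ and }Q_n\text{ converge in law to the same limit.}
\end{equation}

\begin{corollary}\label{cor:limit}
Under $m$, the ratio $U_T(H^\circ)/2T$ converges in distribution to a
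random variable $Q$, which is a limit in law of quadratic forms in
Gaussian variables.
\end{corollary}

\begin{proof}
By the definition of $H_r$,
\begin{equation}\label{eq:quadratic}
  U_T(H_r^\circ)=\sum_{i,j}a_{ij}\,(S_T\psi_i)(S_T\psi_j).
\end{equation}
The sum is finite. So by (F4), $U_T(H_r^\circ)/2T$ converges in
distribution to a quadratic form $Q_r$ in a Gaussian vector.
Proposition~\ref{prop:key} gives
$E|U_T(H^\circ)-U_T(H_r^\circ)|\le\eta_rT$. Now \eqref{eq:levy} applies,
and $Q$ is the limit in law of the $Q_r$.
\end{proof}

\section{The Hoeffding projection in constant and variable curvature}
\label{sec:cohomology}

For a closed geodesic $\gamma$, let $i(m,\gamma)$ be the expected number
of transversal crossings of $\gamma$ by a geodesic segment of length $1$
whose initial vector has law $m$. Up to normalization, this is the
intersection number of $\gamma$ with the geodesic current of $m$. We
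quote two rigidity theorems.

\medskip\noindent\textbf{(F5)} (Otal \cite[Th\'eor\`eme 2]{Ot}).
A finite measure $m$ on $\SU$, invariant under the flow and the flip, is
determined by the numbers $i(m,\gamma)$.

\medskip\noindent\textbf{(F6)} (Katok \cite{Ka}).
We have $\numax=\nu_L$ if and only if the curvature is constant.

\medskip\noindent
For nonorientable $\Upsilon$, both follow by passing to the orientation
cover.

\begin{proposition}\label{prop:variance}
Let $\varphi\equiv1$. If $m=\nu_L$, then $H_+\equiv2\ku$. If $m=\numax$
and the curvature is not constant, then $m(H_+)>0$ and
$\sigma_m(H_+)>0$.
\end{proposition}

\begin{proof}
The first assertion is Lemma~\ref{lem:crofton}. In the second case,
$m(H_+)>0$ because $m$ has full support and $H$ is positive on an open
set.

For either measure, the integral of $H(\cdot,v)$ along a closed geodesic
$\gamma$ is the sum of $q(b)$ over the times $b$ at which the geodesic
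of $v$ crosses $\gamma$. Averaging over $v$ and using stationarity, we
get $\int_\gamma H_+=i(m,\gamma)$. In particular,
$i(\nu_L,\gamma)=2\ku\,\ell(\gamma)$, where $\ell(\gamma)$ is the
length.

Suppose that $m=\numax$ and $\sigma_m(H_+)=0$. By (F4),
$i(\numax,\gamma)=m(H_+)\,\ell(\gamma)$ for every $\gamma$. By (F5),
$\numax$ is then a multiple of $\nu_L$, and so equals it. By (F6), the
curvature is constant.
\end{proof}

\section{Proofs of Theorems \ref{thm:random} and \ref{thm:local}}

In this section $m=\nu_L$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take $\varphi\equiv1$. Since $H_+\equiv2\ku$, equation
\eqref{eq:hoeffding} reads $U_T(H)=2\ku T^2+U_T(H^\circ)$. Write
$Q^\delta$ for the limit in Corollary~\ref{cor:limit}, to show its
dependence on $\delta$. By \eqref{eq:sandwich} and stationarity,
\[
  X_T=\frac{N(T)-\ku T^2}{T}
\]
lies between two random variables that converge in distribution to
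$Q^\delta-4\ku\delta$ and $Q^\delta+4\ku\delta$. Hence
$\limsup_T\Lambda(X_T,Q^\delta)\le4\ku\delta$. Since $X_T$ does not
depend on $\delta$, we may let $\delta\to0$ and apply \eqref{eq:levy}.
Thus $X_T\toD\Psi$, where $\Psi$ is also the limit law of $Q^\delta$ as
$\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The surface carries two disjoint closed geodesics. Indeed, choose two
disjoint simple closed curves in distinct primitive unoriented homotopy
classes. Their lifts to the universal cover have unlinked endpoints, so
their geodesic representatives are disjoint too. Let $\varepsilon$ be
the distance between these two geodesics.

By Lemma~\ref{lem:crofton}, $m(H_+)=2\ku\|\varphi\|_1>0$. The support of
$\varphi$ misses one of the two geodesics, and by the same lemma $H_+$
vanishes along that one. So $\sigma=\sigma_m(H_+)$ is positive, by (F4).

Corollary~\ref{cor:limit} shows that $U_T(H^\circ)/T^{3/2}\to0$ in
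probability. Since $H_+$ is H\"older, \eqref{eq:hoeffding} and (F4) give
\[
  \frac{\frac12U_T(H)-\ku\|\varphi\|_1T^2}{\sigma T^{3/2}}\toD\Phi .
\]
Replacing $T$ by $T\pm2\delta$ changes the centering by only $O(T)$, so
the theorem follows from \eqref{eq:sandwich}.
\end{proof}

\section{$U$-statistics along randomly chosen periodic orbits}

From now on $m=\numax$ and $\varphi\equiv1$. Expectation over a random
closed geodesic is denoted by $\mathbf E$, and the length of the geodesic
by $\ell$. The quantity $U_\ell(K)(w)$ is the same for all vectors $w$
on the closed orbit, so we may omit $w$.

\subsection{Comparison with the measure of maximal entropy}

The next lemma uses the separation of periodic orbits, in the manner of
Bowen \cite{Bow}.

\begin{lemma}\label{lem:compare}
Fix $r\geq1$ and $0<\omega\le\varrho$. Choose a closed geodesic
uniformly among those with length in $(L-\omega,L]$, and then choose $w$
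uniformly on its orbit. For $T=L/3$ and $T=2L/3$, as $L\to\infty$,
\[
  \mathbf ER_{r,T}(w)\le C_\omega\,\eta_rL+o(1),
\]
where $C_\omega$ does not depend on $r$.
\end{lemma}

\begin{proof}
We first show that, for every $u\in\SU$ and all large $L$,
\begin{equation}\label{eq:overlap}
  \mathbf P\{u\in B_L(w)\}\le C_\omega e^{-hL}.
\end{equation}
Let $w,w'$ be two possible choices with $u\in B_L(w)\cap B_L(w')$, and
let $\ell,\ell'$ be their periods. The two geodesics have lifts to the
universal cover that stay within $2\varrho$ of each other for
$0\le t\le L$. Let $z,z'$ be the initial points of these lifts, and let
$g,g'$ be the deck transformations that translate them by $\ell,\ell'$.
Then
\[
  \dist(gz,g'z)\le\dist(gz,g'z')+\dist(z',z)
  \le(2\varrho+\omega)+2\varrho\le5\varrho .
\]
This forces $g=g'$. So the two lifts are the same oriented axis, and
$w'=w_\tau$ with $|\tau|\le2\varrho$. Thus the event in
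\eqref{eq:overlap} confines $w$ to an arc of length $4\varrho$ on a
single closed orbit. By \eqref{eq:margulis}, the total length of the
orbits being sampled is asymptotic to $(1-e^{-h\omega})e^{hL}/h$. This
proves \eqref{eq:overlap}.

Write $R=R_{r,T}$, and let $u\in B_L(w)$. By (F2) there is
$|\tau|\le1$ with $d(u_{t+\tau},w_t)\le Ce^{-\beta L}$ for
$L/7\le t\le6L/7$. For large $L$ and $0\le a\le1$, this range contains
$[L/6+a,\ L/6+a+T]$. Since $T\le2L/3$, Proposition~\ref{prop:key}(c)
gives
\[
  R(w_{L/6+a})\le R(u_{L/6+a+\tau})+o(1),
\]
uniformly in $w$, $u$ and $a$. Integrating in $a$ removes the dependence
on $\tau$:
\[
  \int_0^1R(w_{L/6+a})\,da\le R^*(u)+o(1),\qquad
  R^*(u):=\int_{-1}^2R(u_{L/6+a})\,da .
\]
Average this over $u\in B_L(w)$, a set of measure at least $ce^{-hL}$,
and then over $w$. The law of $w$ is invariant under the flow, so we
obtain
\[
  \mathbf ER(w)\le
  Ce^{hL}\int R^*(u)\,\mathbf P\{u\in B_L(w)\}\,dm(u)+o(1)
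  \le C_\omega\,m(R^*)+o(1).
\]
Finally, $m(R^*)=3\,m(R)\le3\eta_rL$ by Proposition~\ref{prop:key}(b).
\end{proof}

\subsection{Cutting into thirds}

\begin{proposition}\label{prop:closed}
For the random closed geodesic $\gamma_L$, as $L\to\infty$,
\[
  \Bigl(\frac{U_\ell(H^\circ)}{2L},\ L-\ell\Bigr)\toD(Q,\mathcal E).
\]
Here $Q$ is as in Corollary~\ref{cor:limit}, and $\mathcal E$ is
independent of $Q$ and exponential with mean $1/h$.
\end{proposition}

\begin{proof}
By \eqref{eq:margulis}, $L-\ell\toD\mathcal E$. Conditionally on
$L-\ell\in[a,b)$, for any fixed $0\le a<b$, (F4) and
\eqref{eq:quadratic} show that $U_\ell(H_r^\circ)/2L\toD Q_r$. So the
proposition holds with $H_r$ and $Q_r$ in place of $H$ and $Q$. Since
$Q_r\toD Q$, it remains to prove that
\begin{equation}\label{eq:remainder}
  \lim_{r\to\infty}\limsup_{L\to\infty}L^{-1}\,\mathbf E|U_\ell(W_r)|=0
\end{equation}
(see \cite[Theorem 3.2]{Bi}).

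First sample $w$ as in Lemma~\ref{lem:compare}, and divide its orbit into
three equal arcs. Counting ordered pairs of arcs gives the identity
\[
  U_\ell(W_r)=\sum_{j=0}^2
  \bigl[U_{2\ell/3}(W_r)-U_{\ell/3}(W_r)\bigr](w_{j\ell/3}).
\]
The kernels $W_r$ are uniformly bounded. So replacing the durations
$2\ell/3$ and $\ell/3$ by $2L/3$ and $L/3$ changes the right side by at
most $C\omega L$. Each $w_{j\ell/3}$ has the same law as $w$. By
Proposition~\ref{prop:key}(a) and Lemma~\ref{lem:compare},
\begin{equation}\label{eq:window}
  \mathbf E|U_\ell(W_r)|\le(C\omega+6C_\omega\eta_r)L+o(1).
\end{equation}

The law of $\gamma_L$ is a mixture of the uniform laws on the length
windows $(L'-\omega,L']$, with $L'=L,\,L-\omega,\,L-2\omega,\dots$. The
windows with $L'<L/2$ have exponentially small total weight, and on them
$|U_\ell(W_r)|\le CL^2$. Applying \eqref{eq:window} to the other windows
shows that it holds for $\gamma_L$ too. Let $L\to\infty$, then
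$r\to\infty$, then $\omega\to0$. This proves \eqref{eq:remainder}.
\end{proof}

\section{Proof of Theorem \ref{thm:closed}}

Put $\kappa^*=m(H_+)/2$. By \eqref{eq:closedcount} and
\eqref{eq:hoeffding},
\begin{equation}\label{eq:final}
  N(\gamma_L)-\kappa^*L^2=
  \ell\,S_\ell H_+-\kappa^*(L+\ell)(L-\ell)+\tfrac12U_\ell(H^\circ).
\end{equation}
Proposition~\ref{prop:closed} shows that $\ell/L\to1$ in probability, and
that the sum of the last two terms, divided by $L$, converges in
distribution to $Q-2\kappa^*\mathcal E$.

\medskip\noindent\emph{Constant curvature.}
Here $m=\nu_L$, so $H_+\equiv2\ku$. Thus $\kappa^*=\ku$, the first term
on the right of \eqref{eq:final} vanishes, and
\[
  \frac{N(\gamma_L)-\ku L^2}{L}\toD Q^\delta-2\ku\mathcal E .
\]
The left side does not depend on $\delta$. Letting $\delta\to0$, we may
therefore replace $Q^\delta$ by a variable with law $\Psi$, independent
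of $\mathcal E$. The limit is a convolution with an absolutely
continuous law, so it is nondegenerate. This proves (A).

\medskip\noindent\emph{Variable curvature.}
By Proposition~\ref{prop:variance}, $\kappa^*$ and
$\sigma=\sigma_m(H_+)$ are positive. After division by $L^{3/2}$, the
last two terms of \eqref{eq:final} tend to $0$ in probability. The
function $H_+$ is H\"older by Lemma~\ref{lem:approx}. So (F4), applied
conditionally on $L-\ell\in[a,b)$ as above, gives
\[
  \frac{\ell\,S_\ell H_+}{\sigma L^{3/2}}\toD\Phi .
\]
This proves (B). \qed

\end{document}
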